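# All radial Morawetz weights for Maxwell fields on Schwarzschild, and on Kerr in axisymmetry up to extremality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all radial weights for which a Morawetz estimate without loss of derivatives holds for Maxwell fields on the Schwarzschild exterior. The best constant is comparable to the largest integral of the weight along a null geodesic. The same theorem holds on Reissner–Nordström and, for axisymmetric fields, on the whole Kerr–Newman family $a^2+Q^2\le M^2$, with constants uniform up to and including extremality. In particular, the known $\log^{-2}$ degeneration at the photon sphere is replaced by a sharp Dini condition, and axisymmetric Maxwell fields on extremal Kerr satisfy integrated local energy decay.

## 1. Introduction

### Previous results

Andersson, Bäckdahl and Blue [ABB] found a conserved superenergy for Maxwell fields on Schwarzschild. They proved a Morawetz estimate with one specific set of weights, vanishing quadratically at $r=3M$. Other decay results on Schwarzschild are due to Blue [Bl] and Pasqualotto [Pa].

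The strongest weight at the photon sphere that I know of is due to Sterbenz and Tataru [ST], building on [MMTT]. On spherically symmetric black holes with nondegenerate horizon, they bound the spacetime integral of the energy density by the initial $L^2$ energy. Their weight vanishes like $|\log|r-r_0||^{-2}$ at the photon sphere $r=r_0$.

On Kerr, boundedness and decay were proved for $|a|\ll M$ in [AB, Ma]. Benomio and Teixeira da Costa [BT], using [SRT], proved them for $|a|<M$. For $|a|=M$ the results of [BT] concern fixed azimuthal modes and are conditional on a conjecture for the Teukolsky equation.

Positive conserved energies for axisymmetric Maxwell fields on subextremal Kerr are due to Gudapati and Moncrief (see [Gu]) and to Prabhu and Wald [PW]. For *scalar* waves on rotating extremal black holes, decay is known in axisymmetry [Ar, GW] and for slow rotation [FGW].

### Setting

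Scale so that $M=1$, and let $a^2+Q^2\le1$. Put
$$\Delta=r^2-2r+a^2+Q^2,\quad R=r^2+a^2,\quad s=\sin\theta,\quad \zeta=r-ia\cos\theta,\quad \Sigma=|\zeta|^2 .$$
The Kerr–Newman exterior is $r>1+\kappa$, where $\kappa=\sqrt{1-a^2-Q^2}$. It has the orthonormal coframe
$$e^0=\sqrt{\tfrac\Delta\Sigma}\,(dt-as^2d\phi),\quad e^1=\sqrt{\tfrac\Sigma\Delta}\,dr,\quad e^2=\sqrt\Sigma\,d\theta,\quad e^3=\tfrac{s}{\sqrt\Sigma}(R\,d\phi-a\,dt).$$
The volume form is $d\mathrm{vol}=\Sigma\,dt\,dr\,dS$, with $dS=s\,d\theta\,d\phi$.

The function $V=\Delta/R^2$ has a single maximum $V_0$, at $r=r_0$ (Lemma 4). Define $x\in\mathbb R$ by $dx=R\,dr/\Delta$ and $x(r_0)=0$. A prime denotes $d/dx$. **The constants in $\lesssim$ and $\approx$ are absolute**; in particular they do not depend on $a$ or $Q$.

Every real 2-form is $F=\operatorname{Re}\mathcal F$ for a unique
$$\mathcal F=f_1(e^{01}+ie^{23})+f_2(e^{02}+ie^{31})+f_3(e^{03}+ie^{12}),$$
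and the Maxwell equations read $d\mathcal F=0$. Here $f_1$ is the middle component, and $f_2,f_3$ encode the extreme components.

Call a smooth Maxwell field on the exterior *admissible* if its charge $\int_{S^2}\mathcal F$ vanishes and, when $a\neq0$, it is axisymmetric. The charge can always be removed by subtracting a Coulomb field, $f_1=\mathrm{const}\cdot\zeta^{-2}$, $f_2=f_3=0$. Put
$$\mathcal E(t)=\int(|f_1|^2+|f_2|^2+|f_3|^2)\,\Sigma\,dr\,dS .$$

A *slice* is a smooth graph $\mathcal S=\{t=h(x),\ x\in\mathbb R\}$ which is spacelike, meaning $h'^2<1-a^2V$, and for which $h$ is bounded below. This includes horizon-penetrating and hyperboloidal slices.

For measurable $\mu,\nu:\mathbb R\to[0,\infty)$ define
$$X(\mu,\nu)=\sup_{q\ge0}\int_{\{qV<1\}}\frac{\mu+qV\nu}{\sqrt{1-qV}}\,dx .$$
A null geodesic with unit energy, zero axial angular momentum and Carter constant $q$ satisfies $|dx/dt|=\sqrt{1-qV}/(1-a^2s^2V)$. So $X$ is comparable to the supremum of $\int(\mu+qV\nu)\,dt$ over these geodesics.

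### Results

**Theorem 1.** *Let $a^2+Q^2\le1$.*

*(a) Every admissible field with $\mathcal E(0)<\infty$ satisfies $\mathcal E(t)\approx\mathcal E(0)$ for all $t$.*

*(b) Let $C(\mu,\nu)\in[0,\infty]$ be the least constant $C$ such that all these fields satisfy*
$$\int_{\rm exterior}\big[\mu\,(|f_2|^2+|f_3|^2)+\nu\,|f_1|^2\big]\,d\mathrm{vol}\le C\,\mathcal E(0).\tag{1}$$
*Then $C(\mu,\nu)\approx X(\mu,\nu)$.*

*(c) For any admissible field and any slice $\mathcal S$, the integral in (1) over the future of $\mathcal S$ is $\lesssim X(\mu,\nu)E[\mathcal S]$. Here $E[\mathcal S]$ is the nonnegative flux (7) of a conserved current. For $a=0$ it is a constant multiple of the usual $\partial_t$-energy flux.*

The next theorem is the optimal form of the estimate in [ABB], and uses their notation. Up to constant factors and complex conjugation,
$$\beta=r^{-1}d(r^2f_1),\qquad \mathbf W_{\hat T\hat T}=r^2(|f_2|^2+|f_3|^2).$$
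The frame $\hat T,\hat Z,\hat X,\hat Y$ is dual to $e^0,e^1,e^2,e^3$. The superenergy $E_\xi$ is the flux of $(\beta_{(a}\bar\beta_{b)}-\frac12g_{ab}\beta^c\bar\beta_c)(\partial_t)^b$.

**Theorem 2.** *On Schwarzschild, the least constant $C$ such that all smooth Maxwell fields satisfy*
$$\int_{\rm exterior}\Big[\mu|\beta_{\hat T}|^2+\nu(|\beta_{\hat X}|^2+|\beta_{\hat Y}|^2)+\mu_1|\beta_{\hat Z}|^2+\frac{\mu_2}{r^2}\mathbf W_{\hat T\hat T}\Big]d\mathrm{vol}\le C\,E_\xi(\{t=0\})$$
*obeys, for all nonnegative radial weights,*
$$C\approx X(\mu,\nu)+\int_{\mathbb R}(\mu_1+\mu_2)\,dx .$$
*The upper bound also holds on the future of any slice $\mathcal S$, with $E_\xi(\mathcal S)$ on the right.*

For weights bounded by a multiple of $\gamma=(r-1)/r^2$, the criterion is explicit.

**Proposition 3.** *Let $I=\int_{\mathbb R}\mu\,dx+\int_{|x|<1}(\mu+\nu)\,dx/|x|$. Then*
$$I\lesssim X(\mu,\nu)\lesssim I+\sup\frac{\mu+\nu}{\gamma}.$$

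### What is new

1. **The sharp loss at trapping.** A bounded weight supported near $r_0$ is allowed in (1) if and only if it is integrable against $dr/|r-r_0|$. For example, for every $\varepsilon>0$, (1) holds with
$$\mu=\frac{1}{(1+|x|)(1+|\log|x||)^{1+\varepsilon}},\qquad \nu=\frac{\gamma}{\log^{1+\varepsilon}(2+1/|x|)}.$$
It fails for $\varepsilon=0$, even locally near $r_0$. The corresponding exponent in [ST] is $2$.

2. **A classification of all radial weights.** The weights of [ABB] are $\mu=(r-3)^2(r-2)/r^5$, $\nu=(r-3)^2/r^3$ and $\mu_1\approx\mu_2\approx(r-2)/r^3$. By Proposition 3 they are one instance of Theorem 2.

3. **Arbitrary rotation, including extremality.** To my knowledge, Theorem 1 is the first unconditional integrated decay estimate for axisymmetric Maxwell fields on extremal Kerr. It is uniform in the extremal limit.

We do not treat sources, red-shifted norms, or non-axisymmetric fields when $a\ne0$, and we do not compute the absolute constants. For $Q\ne0$, $F$ is a test field.

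The criterion is a black hole analogue of the radial Mizohata–Takeuchi theorem of Barceló–Ruiz–Vega [BRV] and Carbery–Soria [CS]. That null geodesics obstruct such estimates is a principle due to Ralston and, on black holes, Sbierski [Sb].

## 2. The potential

**Lemma 4.** *$V$ is strictly increasing for $x<0$ and strictly decreasing for $x>0$, and $\frac3{100}\le V_0\le\frac1{16}$. Moreover*
$$|V'|\approx V\gamma\sqrt{1-V/V_0},\qquad \gamma^2\approx V+\kappa^2\mathbf 1_{x<0},\tag{2}$$
$$1-V/V_0\approx\min(1,x^2),\qquad V\lesssim(1+|x|)^{-2},\qquad V\approx\gamma\approx 1\ \text{ for }|x|\le1 .\tag{3}$$

*Proof.* Since $\Delta=(r-1)^2-\kappa^2$, we have $V\le(r-1)^2/r^4\le1/16$. Also $V|_{r=3}\ge3/100$. Next,
$$\frac{dV}{dr}=-\frac{2r(r-1)}{R^3}\,\tau(r),\qquad \tau=r-2-\frac{2\kappa^2}{r-1}-\frac{a^2}r .$$
In the exterior $1\le d\tau/dr\le4$, and $\tau(2)\le0\le\tau(3)$. So $\tau$ has exactly one zero $r_0\in[2,3]$, and $|\tau|\approx|r-r_0|$. This gives $|V'|\approx V\gamma|1-r_0/r|$ and
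$$V_0-V\approx\int_{r_0}^r\frac{(\rho-1)(\rho-r_0)}{\rho^5}\,d\rho\approx(1-r_0/r)^2 .$$
Also $\gamma^2=(\Delta+\kappa^2)/r^4$, with $r\approx1$ for $x<0$ and $\Delta\gtrsim1$ for $x\geq0$. This proves (2).

Since $|V'|\lesssim V$, we have $V\approx\gamma\approx1$ on $|x|\le1$. There (2) gives $|(\sqrt{1-V/V_0})'|\approx1$. For $|x|\ge1$ it then gives $|V'|\gtrsim V^{3/2}$. Integrating proves (3). ∎

*Proof of Proposition 3.* The lower bound follows by taking $q=0$ and $q=1/V_0$. For the upper bound let $A=\sup(\mu+\nu)/\gamma$, fix $q>0$, and put $z=qV$.

On $|x|\ge1$ we have $\gamma\,dx\approx|dz|/z$. The contribution of $\mu$ from $z\le\frac12$ is at most $\sqrt2\int\mu$. The remaining contributions are $\lesssim A\int_0^1(1-z)^{-1/2}dz$.

On $0<x<1$, let $x_+$ be the least $x\geq 0$ with $z\le1$. Since $|V'|\approx x$, we have $1-z\gtrsim x^2-x_+^2$ for $x>x_+$. The range $x\ge2x_+$ therefore contributes $\lesssim I$, and the range $x_+<x<2x_+$ contributes $\lesssim A$. The interval $-1<x<0$ is treated in the same way. ∎

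## 3. Reduction to one scalar equation

Norms and inner products are those of $L^2(S^2)$. Let $\mathscr S$ be the space of functions of the form $s\cdot(\text{smooth function of }\cos\theta)$. Put
$$D=\partial_\theta+\cot\theta,\qquad L=-\partial_\theta D .$$
The map $w\mapsto we^{i\phi}$ identifies $\mathscr S$ with the smooth functions on $S^2$ of azimuthal number one, and identifies $L$ with $-\Delta_{S^2}$. So $L$ has eigenvalues $j(j+1)$, $j\ge1$, and
$$\|Dw\|^2=\|w_\theta\|^2+\|w/s\|^2\ge2\|w\|^2 .$$
Put $n=1-a^2s^2V\in[\frac{15}{16},1]$ and $b=ias/\zeta$, so that $|b|\le1$.

**Lemma 5.** *Axisymmetric admissible fields correspond bijectively to smooth $\mathscr S$-valued solutions $w(t,x)$ of*
$$w_{tt}-\eta_x+iaVD(s\eta)+VLw=0,\qquad \eta:=n^{-1}(w_x+iaVs\,w_\theta).\tag{4}$$
*With $G=(D-b)w-ias\eta$,*
$$(|f_2|^2+|f_3|^2)\,\Sigma\,dr=(|\eta|^2+|w_t|^2)\,dx,\qquad |f_1|^2\,\Sigma\,dr=V|G|^2dx .\tag{5}$$

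*Proof.* Write $A=\sqrt\Delta f_2$ and $C=\sqrt\Delta f_3$. The components of $\mathcal F$ are
$$\mathcal F_{t\phi}=sC,\qquad \mathcal F_{r\phi}=as^2f_1-isRA/\Delta,\qquad \mathcal F_{\theta\phi}=isRf_1+as^2A,$$
$$\mathcal F_{r\theta}=i\Sigma C/\Delta,\qquad R\mathcal F_{tr}=a\mathcal F_{r\phi}+\Sigma f_1,\qquad R\mathcal F_{t\theta}=a\mathcal F_{\theta\phi}+\Sigma A .$$
The three components of $d\mathcal F=0$ that contain $\phi$ say that $\mathcal F_{\alpha\phi}=\partial_\alpha\Phi$, where $\Phi=\int_0^\theta\mathcal F_{\theta\phi}\,d\theta$. This is the usual pair of potentials, as in [Gu].

The function $\Phi$ is smooth in $\cos\theta$. It vanishes at both poles because the charge is zero. Hence $\Phi=smw$, with $m=\sqrt R/\zeta$ and $w\in\mathscr S$.

Let $\mathcal Y=\partial_x+iaVs\,\partial_\theta$. The formulas above give $\mathcal Y\Phi=-isnA$. Also $m_\theta=-bm$ and
$$\frac{\mathcal Ym}{m}=\frac V\zeta\big(-iar\cos\theta-a^2+a^2s^2\big)=-iaV\cos\theta ,$$
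so $\mathcal Y(sm)=0$. Therefore
$$C=mw_t,\qquad A=im\eta,\qquad iRf_1=mG .\tag{6}$$
Since $\Sigma\,dr=\Delta|m|^{-2}dx$, this proves (5).

The remaining component of $d\mathcal F=0$ is
$$i\Sigma C_t/\Delta-\partial_r(\Sigma A/R)+\partial_\theta(\Sigma f_1/R)+2ar\Phi_\theta/R^2=0 .$$
Multiply it by $-i\bar m\Delta/R$, and use $\Sigma m/R=1/\bar m$ and $2iars/\Sigma=b-\bar b$. The result is
$$w_{tt}-\bar m\,\partial_x(\eta/\bar m)-V\bar m\,\partial_\theta(G/\bar m)-V(b-\bar b)(D-b)w=0 .$$
By the formula for $\mathcal Ym$, the terms containing $\eta$ add up to $-\eta_x+iaVD(s\eta)$. The other spatial terms add up to $-V(\partial_\theta+b)(D-b)w$. This equals $VLw$, because $b_\theta=b\cot\theta-b^2$. We have obtained (4).

Conversely, given $w$, formula (6) defines a smooth form with zero charge, and every step above is reversible. ∎

### Energy

Put $e=\|w_t\|^2+\|\sqrt n\,\eta\|^2+V\|Dw\|^2$. Integration by parts on the sphere in (4) gives
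$$\partial_te=2\,\partial_x\operatorname{Re}\langle w_t,\eta\rangle .$$
The flux through a slice is $\int(e+2h'\operatorname{Re}\langle w_t,\eta\rangle)\,dx$, which equals
$$E[\mathcal S]=\int_{\mathcal S}\Big(\frac{|n\eta+h'w_t|^2}{n}+\Big(1-\frac{h'^2}n\Big)|w_t|^2+V|Dw|^2\Big)dS\,dx\ \ge0 .\tag{7}$$
Write $E$ for the flux through $t=0$. We have $\|(D-b)w\|\approx\|Dw\|$ and $a^2V\le1/16$. So (5) gives $\int e\,dx\approx\mathcal E(t)$ at every time.

As an equation for $we^{i\phi}$, (4) is a wave equation on $\mathbb R^2\times S^2$ with smooth coefficients and radial speed $n^{-1/2}$. Slices are spacelike for it. It has the form $w_{tt}+Hw=0$, where $H$ is the nonnegative self-adjoint operator defined by the spatial part of the energy. Since $V>0$, we have $\ker H=0$.

### Approximation

Suppose $E[\mathcal S]<\infty$. Along $\mathcal S$,
$$\frac{d}{dx}w(h(x),x)=n\eta+h'w_t-iaVsw_\theta ,$$
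which is square integrable by (7). Hence $\|w(h(x),x)\|^2=o(|x|)$ as $|x|\to\infty$.

Let $\chi$ be a cutoff equal to one near zero, and multiply the data on $\mathcal S$ by $\chi(x/\rho)$. The term in which the derivative falls on the cutoff has energy $O(\rho^{-2}\int_{|x|\lesssim\rho}\|w\|^2dx)\to0$. So the truncated data converge in the norm (7) as $\rho\to\infty$.

Deform $\mathcal S$ to a Cauchy surface outside the support of the truncated data, and solve (4). We obtain spatially compactly supported solutions whose conserved energies tend to $E[\mathcal S]$. By finite propagation speed, they eventually equal $w$ on each compact subset of the future of $\mathcal S$. If $h$ is constant, the same is true in the past.

By Fatou's lemma, $\int e\,dx$ at any time is at most its value at any other time. So it is conserved, which proves Theorem 1(a) in axisymmetry. Likewise, it suffices to prove the upper bounds for compactly supported data at $t=0$.

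### Removing axisymmetry when $a=0$

Let $a=0$ and $\psi=r^2f_1$. This function has spherical mean zero and satisfies the classical equation (see [Bl])
$$\psi_{tt}-\psi_{xx}-V\Delta_{S^2}\psi=0 .$$
Consider the 1-form $\mathsf A=A\,d\theta+sC\,d\phi$ on the unit sphere. The $t\theta\phi$ and $r\theta\phi$ components of $d\mathcal F=0$ give $\operatorname{curl}\mathsf A=i\psi_t$ and $\operatorname{div}\mathsf A=-\psi_x$.

Expand $\psi=\sum\psi_{\ell k}Y_{\ell k}$ in spherical harmonics. By the Hodge decomposition, the sphere integrals of the two left-hand sides in (5) are
$$\sum\frac{|\partial_t\psi_{\ell k}|^2+|\partial_x\psi_{\ell k}|^2}{\ell(\ell+1)}\,dx\qquad\text{and}\qquad V\sum|\psi_{\ell k}|^2dx .$$
The radial energy flux splits in the same way.

Each summand is the corresponding quantity for the axisymmetric solution of (4) determined by $Dw=i\psi_{\ell k}Y_{\ell0}$. We define $E[\mathcal S]$ as the sum of their fluxes. The general case then follows from the axisymmetric one by summation.

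## 4. Separation of variables

Let $w$ have time dependence $e^{i\omega t}$ with $\omega\ne0$. Put $c=a\omega$, $\xi=w_t$ and $\alpha_\pm=\xi\pm\eta$. Then (4) becomes
$$\xi_x=i\omega(\eta-\omega^{-2}Vh_2),\qquad \eta_x=i\omega(\xi-\omega^{-2}Vh_1),\tag{8}$$
where $h_1=L\xi-cD(s\eta)$ and $h_2=c^2s^2\eta+cs\,\xi_\theta$. Direct substitution gives
$$h_1\pm h_2=\tfrac12(\Lambda_\pm\alpha_\pm+\mathcal B_\pm\alpha_\mp),$$
$$\Lambda_\pm=L+c^2s^2\mp2c\cos\theta,\qquad \mathcal B_\pm=L-c^2s^2\pm2csD .$$
We have $\mathcal B_\pm^*=\mathcal B_\mp$, and the angular Teukolsky–Starobinsky identities [Ch, Ch. 7] read
$$\mathcal B_\mp\Lambda_\pm=\Lambda_\mp\mathcal B_\mp,\qquad \mathcal B_\pm\mathcal B_\mp=\Lambda_\pm^2-4c^2 .\tag{9}$$
To check them, put $z=\cos\theta$ and $d_\pm=\partial_z\pm c$. Then
$$s\Lambda_\pm s^{-1}=-(1-z^2)d_+d_-\mp2cz,\qquad s\mathcal B_\pm s^{-1}=-(1-z^2)d_\pm^2,$$
and (9) follows from the Leibniz rule. This form also shows that $\mathcal B_\pm$ is injective on $\mathscr S$, since a nonzero function $(c_1+c_2z)e^{\mp cz}$ cannot vanish at both $z=1$ and $z=-1$.

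The eigenvalues of $\Lambda_\pm$ are simple, because a solution regular at a pole is unique up to scale. So the eigenvalues $\lambda_1<\lambda_2<\dots$ of $\Lambda_+$, and an orthonormal eigenbasis $S_j^+$, can be taken smooth in $\omega$. By (9) and injectivity,
$$B_j=\sqrt{\lambda_j^2-4c^2}>0,$$
and $S_j^-=\mathcal B_-S_j^+/B_j$ is an orthonormal eigenbasis of $\Lambda_-$. Since $\lambda_j\ge j(j+1)-2|c|$, we must have $\lambda_j>2|c|$. Adding these two inequalities gives $\lambda_j>1$.

By (8), the coefficients $P_{j,\pm}=\langle\alpha_\pm,S_j^\pm\rangle$ satisfy
$$P_{j,\pm}'=\pm i\omega\Big[P_{j,\pm}-\frac V{2\omega^2}(\lambda_jP_{j,\pm}+B_jP_{j,\mp})\Big].\tag{10}$$
Drop the index $j$ and set
$$u=\frac{P_++P_-}2,\quad v=i\,\frac{P_+-P_-}2,\quad p=\frac{\lambda-B}{2\omega^2},\quad q=\frac{\lambda+B}{2\omega^2},\quad \sigma=|\omega|\sqrt q .$$
Then
$$u'=\omega(1-pV)\,v,\qquad v'=-\omega(1-qV)\,u .\tag{11}$$
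Since $p=2a^2/(\lambda+B)\le2$,
$$0\le p\le q,\qquad pV\le\tfrac18,\qquad \sigma\ge\tfrac12 .\tag{12}$$
Reducing Teukolsky's equation to a real one-dimensional equation is an idea of Chandrasekhar and Detweiler (see [Ch]). The useful feature of (11) is that it involves $x$ only through $V$.

Define $\mathcal A=\|w_\theta-ias\eta\|^2+\|w/s\|^2$. Integration by parts gives $\omega^2\mathcal A=\langle h_1,\xi\rangle+\langle h_2,\eta\rangle$. Hence
$$\|w_t\|^2+\|\eta\|^2=\sum_j(|u_j|^2+|v_j|^2),\qquad \|G\|^2\lesssim\mathcal A=\sum_j(q_j|u_j|^2+p_j|v_j|^2).\tag{13}$$

## 5. The main estimate

Since $V\in L^1$, every solution of (11) has limits $N_\pm=\lim_{x\to\pm\infty}(|u|^2+|v|^2)$. Put $N=N_++N_-$.

**Proposition 6.** *Under (12), every solution of (11) satisfies*
$$\sup|v|^2\lesssim N,\qquad \sup|u|^2\lesssim\sqrt\sigma\,N,\tag{14}$$
$$\int\big[(\mu+qV\nu)|u|^2+(\mu+pV\nu)|v|^2\big]dx\lesssim X(\mu,\nu)\,N .\tag{15}$$

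*Proof.* We may assume that $u,v$ are real and $\omega>0$. Put
$$y=\int_0^x(1-pV),\qquad k=\frac{1-qV}{1-pV}.$$
Then $u_y=\omega v$ and $v_y=-\omega ku$. The function $k$ is nondecreasing in $|x|$ on each half-line and tends to $1$. Since $(v^2+ku^2)_y=k_yu^2$,
$$v^2+ku^2\ \text{ is nondecreasing in $|x|$ on each half-line, and is at most }N .\tag{16}$$

**Step 1: an adiabatic invariant.** On $\{x\geq0,\ k>0\}$ define the Liouville–Green quantities
$$\mathcal I=k^{1/2}u^2+k^{-1/2}v^2,\qquad g=\frac{k_y}{2\omega k^{3/2}}\ge0,\qquad \mathcal J=\mathcal I+guv .$$
Differentiation gives $\mathcal J_y=g_y\,uv$. Where $g\le1$ we have $|uv|\le\mathcal I/2\le\mathcal J\le3\mathcal I/2$, and so $|\mathcal J_y|\le|g_y|\mathcal J$.

The function $g^2$ is rational in $r$, with degree bounded by an absolute constant. So $g$ has a bounded number of intervals of monotonicity, and its total variation on an interval is $\lesssim\sup g$. Consequently, for a nonzero solution and on any interval where $g\le1$,
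$$\operatorname{osc}\log\mathcal I\lesssim\sup g .\tag{17}$$

**Step 2: the region $k\ge0$.** We claim that in this region
$$\sqrt k\,u^2+|uv|+v^2\lesssim N,\qquad u^2\lesssim\sqrt\sigma\,N .\tag{18}$$
We treat $x\ge0$. The other side is the same after $(x,v)\mapsto(-x,-v)$.

Where $k\ge\frac12$, the claim follows from (16). Let $x_+$ and $x_1$ be the least $x\ge0$ with $k\ge0$ and with $k\ge\frac12$, respectively. We may assume $x_+<x_1$. Subscripts $+,1,2$ denote values at $x_+,x_1,x_2$.

On $[x_+,x_1]$ we have $\frac12\le qV\le1$, so $q\ge4p$. By (2), $\gamma$ is comparable on this interval to a constant $\Gamma\gtrsim q^{-1/2}$, and
$$k_y\approx q|V'|\approx\Gamma\sqrt{1-V/V_0}.$$
Therefore
$$y-y_+\lesssim\int_V^{V_+}\frac{q\,d\tilde V}{\Gamma\sqrt{1-\tilde V/V_0}}\le\frac{2q(V_+-V)}{\Gamma\sqrt{1-V/V_0}} .$$
Since $qV_+\le1$, the number $q(V_+-V)$ is at most $k$ and at most $1-V/V_0$. Hence
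$$y-y_+\lesssim\min\big(k/k_y,\ \sqrt{qk}\big).\tag{19}$$

Put $\delta=1/(4\sigma)\le\frac12$. Move to the left from $x_1$, and stop at the first point $x_2\le x_1$ at which $g\ge1$, or $k=\delta$, or $x=x_+$. Then $k_2\ge\delta$. In each of the three cases, (19) gives
$$\omega\sqrt{k_2}\,(y_2-y_+)\lesssim1 .$$
By (16) and (17), $\mathcal I\lesssim N$ on $[x_2,x_1]$. This proves (18) on that interval.

On $[x_+,x_2]$, (16) gives $v^2\le\sqrt{k_2}\,\mathcal I(x_2)\lesssim\sqrt{k_2}\,N$. It follows that
$$|u|\le|u_2|+\omega(y_2-y_+)\sup_{[x_+,x_2]}|v|\lesssim k_2^{-1/4}\sqrt N .$$
Since $k\le k_2$ there and $k_2\ge\delta$, (18) follows.

**Step 3: the region $k<0$.** Suppose $\epsilon:=qV_0-1>0$, and let $[x_-,x_+]=\{k\le0\}$. All integrals in this step are over this interval. There
$$(uv)_y=\omega(v^2+|k|u^2),\qquad (u^2)_y=2\omega uv,\qquad (v^2)_y=|k|(u^2)_y .$$
Thus $uv$ is nondecreasing, so $u^2$ and $v^2$ are first nonincreasing and then nondecreasing. They are therefore largest at an endpoint, where (18) applies. This completes the proof of (14).

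The same identities give $\sqrt{|k|}\,|(u^2)_y|\le(uv)_y$. Using (18) at the endpoints, we obtain
$$\int(\sqrt{|k|}+|k|)\,|(u^2)_y|\,dy\lesssim N,\tag{20}$$
$$\omega\int|k|u^2dy\lesssim N,\qquad \omega\int|k||u|\,dy=\int|v_y|\,dy\lesssim\sqrt N .\tag{21}$$

We next show that
$$(\sqrt\epsilon+\epsilon)\,u(0)^2\lesssim N .\tag{22}$$
By (3), $|k|\ge qV-1\ge\epsilon/2$ on an interval $|y|\le l$ with $l\approx\min(1,\sqrt\epsilon)$. Since $u_{yy}=\omega^2|k|u$, both $|u|$ and $u^2$ are convex in $y$. So (21) gives
$$\omega\epsilon l\,u(0)^2\lesssim N,\qquad \omega\epsilon l\,|u(0)|\lesssim\sqrt N .$$
Note that $\sigma^2\approx\omega^2(1+\epsilon)$. There are three cases.

- If $\epsilon\ge1$, the second inequality gives $\epsilon u(0)^2\lesssim N/\sigma^2\lesssim N$.
- If $1/\sigma\le\epsilon\le1$, the first gives $\sqrt\epsilon\,u(0)^2\lesssim N/(\sigma\epsilon)\le N$.
- If $\epsilon\le\min(1,1/\sigma)$, then (14) gives $\sqrt\epsilon\,u(0)^2\lesssim\sqrt{\epsilon\sigma}\,N\le N$.

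This proves (22).

**Step 4: integration against the weights.** Write $X=X(\mu,\nu)$ and $\mathsf m=\mu+qV\nu$. Using the parameter $p$ in the definition of $X$ gives $\int(\mu+pV\nu)\,dx\le X$. Together with (14), this handles the $v$ term in (15). By (18),
$$\int_{k>0}\mathsf m\,u^2dx\lesssim N\int_{qV<1}\frac{\mathsf m}{\sqrt{1-qV}}\,dx\le XN .$$

It remains to treat the region $k<0$. Fix $x\in[0,x_+)$, put $z=qV(x)>1$, and use the parameter $\tilde q=q/z$ in the definition of $X$. On $(x,x_+]$ we have $0<1-\tilde qV\le1-1/z$ and $\mathsf m\le z(\mu+\tilde qV\nu)$. Hence
$$\int_x^{x_+}\mathsf m\le\sqrt{z(z-1)}\,X\le\big(\sqrt{z-1}+(z-1)\big)X .$$
Here $z-1\le|k(x)|$, and $z-1=\epsilon$ at $x=0$. By Fubini's theorem, (20) and (22),
$$\int_0^{x_+}\mathsf m\,u^2dx\le u(0)^2\int_0^{x_+}\mathsf m+\int_0^{x_+}|(u^2)'(x)|\Big(\int_x^{x_+}\mathsf m\Big)dx\lesssim XN .$$
The interval $[x_-,0]$ is treated in the same way. ∎

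## 6. The upper bound in Theorem 1

We must justify the Fourier transform in time without assuming any decay.

By Section 3 we may start from compactly supported data. Commuting with $\partial_t$ and using elliptic regularity shows that all derivatives of $we^{i\phi}$ are bounded in $t$, locally uniformly in $x$.

For even $\chi\in C_c^\infty(\mathbb R\setminus0)$, the solution $\chi(\sqrt H)w$ is a convolution of $w$ in time with a Schwartz function. Since $\ker H=0$, such solutions approximate $w$ in energy. By Fatou's lemma we may therefore assume that $w$ has the boundedness property above and that its time frequencies lie in a compact subset of $\mathbb R\setminus0$. Choose $\varrho\in C_c^\infty(\mathbb R\setminus0)$, with $0\le\varrho\le1$, equal to one near that set.

**Step 1: the amplitudes are controlled by the energy.** Fix $J$. Define $P=(P_{j,\pm})_{j\le J}$ by applying to $\alpha_\pm=w_t\pm\eta$ the Fourier multiplier in $t$ with symbol $\varrho(\omega)\langle\,\cdot\,,S_j^\pm(\omega)\rangle$. By Bessel's inequality, the multiplier $(\alpha_+,\alpha_-)\mapsto P$ has $L^2$ norm at most one. By (10),
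$$\partial_xP_{j,\pm}=\pm\partial_tP_{j,\pm}+V(\mathsf KP)_{j,\pm},$$
where $\mathsf K$ is a matrix multiplier with $C_c^\infty$ symbol independent of $x$.

Let $\varphi_T=(1+t^2/T^2)^{-1/2}$. Then $|\partial_t\varphi_T^2|\le\varphi_T^2/T$ and $|\varphi_T(t)/\varphi_T(\tilde t)-1|\le|t-\tilde t|/T$. Both multipliers have Schwartz kernels, so conjugating by $\varphi_T$ changes them by $O(1/T)$ in operator norm.

For large $T$, the function $\mathsf n_T(x)=\int\varphi_T^2|P|^2dt$ therefore satisfies
$$|\mathsf n_T'|\le(T^{-1}+C_JV)\,\mathsf n_T,\qquad \int\mathsf n_T\,dx\lesssim TE ,$$
where $C_J$ is independent of $T$ and $x$. Apply Grönwall's inequality, average over $[x,x+T]$ or $[x-T,x]$, and let $T\to\infty$. This gives
$$\int|P(t,x)|^2dt\lesssim E\exp\Big(C_J\min\Big\{\int_{-\infty}^xV,\ \int_x^\infty V\Big\}\Big).$$
So the Fourier transform of $P$ is a function, and it solves (10) for almost every $\omega$. Let $x\to\pm\infty$, using Fatou's lemma. The constant $C_J$ disappears, and we may then let $J\to\infty$:
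$$\sum_j\int N_j(\omega)\,d\omega\lesssim E .\tag{23}$$

**Step 2: the modes exhaust the solution.** Let $\Pi_J^\pm(\omega)$ and $\Pi_J^0$ be the projections onto the first $J$ eigenfunctions of $\Lambda_\pm$ and of $L$. On $\operatorname{supp}\varrho$, the operator $\Lambda_\pm-L$ and its $\omega$-derivatives are bounded.

For large $J$ these projections are Riesz integrals over the circle $|z|=(J+1)^2$. On this circle, the distance $d(z)$ to the spectrum of $L$ is $\gtrsim J+|z-(J+1)^2|$. The difference of the two resolvents, and its first two $\omega$-derivatives, are $O(d(z)^{-2})$.

Hence $\varrho^2(\Pi_J^\pm-\Pi_J^0)=O(1/J)$ in $C^2$, and its convolution kernel is $O(1/J)$ in $L^1_t$. It follows that
$$\alpha_\pm^J:=(\varrho^2\Pi_J^\pm)(-i\partial_t)\,\alpha_\pm\longrightarrow\alpha_\pm\quad\text{in }L^2(S^2)\text{ at each }(t,x).$$

Let $K\subset\mathbb R\setminus0$ be compact. Then $X(\mathbf 1_K,0)<\infty$ by Proposition 3. By (15) and (23), $\alpha_\pm^J$ is bounded in $L^2(\mathbb R\times K\times S^2)$ uniformly in $J$. So $\alpha_\pm$ lies in this space.

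By the frequency localisation, so do $w$ and all its time derivatives. Interior elliptic estimates for $Hw=-w_{tt}$ then give the same for all spatial derivatives, locally in $x\ne0$.

**Step 3: conclusion.** Plancherel's theorem and (13) now apply at every $x\ne0$. By (5), (15) and (23), the left side of (1) is
$$\lesssim\sum_j\iint\big[(\mu+q_jV\nu)|u_j|^2+(\mu+p_jV\nu)|v_j|^2\big]dx\,d\omega\lesssim X(\mu,\nu)\,E .$$
Together with Section 3, this proves part (c) and the upper bound in part (b). ∎

## 7. The lower bound in Theorem 1

Suppose (1) holds with a finite constant $C$. By monotone convergence we may assume that $\mu$ and $\nu$ are bounded.

**Step 1: passage to a single mode.** Fix $j$, a frequency $\omega_0>0$, and a solution of (11). For $\omega$ near $\omega_0$, take the solution with the same data at $x=0$. Let $w_\omega$ be the corresponding mode, defined by $\alpha_\pm=P_\pm S_j^\pm$. Then
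$$w^\varepsilon=(4\pi\varepsilon)^{-1/2}\int_{|\omega-\omega_0|<\varepsilon}e^{i\omega t}w_\omega\,d\omega$$
is a smooth solution of (4). We estimate its energy at $t=0$.

By (10) and (3), on each half-line
$$P_\pm=c_\pm(\omega)e^{\pm i\omega x}+O\big((1+|x|)^{-1}\big),$$
uniformly for $\omega$ near $\omega_0$, with $c_\pm$ continuous. The remainders have squared $L^2$ norm $O(\varepsilon)$ in the packet. The term $\int V\|Dw^\varepsilon\|^2dx$ is also $O(\varepsilon)$. Plancherel's theorem in $x$, applied to the leading terms, gives $\limsup_{\varepsilon\to0}E[w^\varepsilon]\le N$.

Now apply (1) to $w^\varepsilon$, use Plancherel's theorem in $t$, and let $\varepsilon\to0$. By Fatou's lemma, every mode satisfies
$$\int\big[\mu(|u|^2+|v|^2)+\nu V\|G\|^2\big]dx\lesssim CN .\tag{24}$$

**Step 2: choice of modes.** Fix $q_*>0$. For each $j$, the continuous function $\lambda_j/\omega^2$ tends to infinity as $\omega\to0$. It tends to zero as $\omega\to\infty$, because the min–max principle with test functions supported in $\{s<\varepsilon\}$ gives $\lambda_j\le C_{j,\varepsilon}+\varepsilon^2c^2+2|c|$.

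So there is $\omega_j>0$ with $\lambda_j=q_*\omega_j^2$. Since $\lambda_j\ge j(j+1)-2|c|$, we have $\omega_j\to\infty$. Along this sequence $p+q=q_*$ and $pq=a^2/\omega_j^2$. Hence $p\to0$ and $q\to q_*$.

The limits $N_+$ and $N_-$ are positive definite quadratic forms on the real solutions of (11). They have the same determinant, because the Wronskian is constant. So we can choose a real solution with $N_-\le N_+=1$.

**Step 3: the high-frequency limit.** Let $K$ be a compact interval in $\{x>0,\ q_*V<1\}$. On $[\min K,\infty)$ we have $\sup g\to0$ as $j\to\infty$. By (17), $\mathcal I\to1$ uniformly there.

Thus $v^2+ku^2\to\sqrt{1-q_*V}$ uniformly on $K$. On the other hand, $v^2-ku^2=(uv)_y/\omega_j$ tends to zero weak-$*$ in $L^\infty(K)$. Therefore
$$u^2\rightharpoonup\tfrac12(1-q_*V)^{-1/2},\qquad v^2\rightharpoonup\tfrac12(1-q_*V)^{1/2}.\tag{25}$$
On $K$ we have $\|w\|=O(1/\omega_j)$, while $\|\eta\|$ and $\mathcal A$ are bounded. The identity
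$$\|Dw-ias\eta\|^2=\mathcal A-2\operatorname{Re}\langle w\cos\theta,\,ia\eta\rangle$$
then gives $\|G\|^2=\mathcal A+o(1)=q_*u^2+o(1)$. Inserting this and (25) into (24), we obtain
$$\int_K\frac{\mu+q_*V\nu}{\sqrt{1-q_*V}}\,dx\lesssim C .$$
Exhaust $\{x>0,\ q_*V<1\}$ by such intervals, and argue in the same way for $x<0$. The case $q_*=0$ follows by Fatou's lemma. Hence $X(\mu,\nu)\lesssim C$, and Theorem 1 is proved. ∎

## 8. Proof of Theorem 2

Both sides of the inequality are unchanged by adding a Coulomb field. Both split over spherical harmonics, as in Section 3. For a harmonic of degree $\ell$, divide by $\ell(\ell+1)$. Up to absolute factors the inequality becomes
$$\iint\Big[\mu\|w_t\|^2+\nu V\|Dw\|^2+\mu_1\|w_x\|^2+\mu_2\frac{\|w_t\|^2+\|w_x\|^2}{\ell(\ell+1)}\Big]dt\,dx\le CE .$$
For $a=0$ we have $\Lambda_\pm=\mathcal B_\pm=L$. Hence $j=\ell$, $p=0$ and $\sigma^2=\ell(\ell+1)$. Moreover $u$ and $-iv$ are the coefficients of $w_t$ and $w_x$.

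By Section 6 and Step 1 of Section 7, the best constant is comparable to the supremum over modes of
$$\frac1N\int\Big[(\mu+qV\nu)|u|^2+\mu_1|v|^2+\mu_2\frac{|u|^2+|v|^2}{\sigma^2}\Big]dx .$$
By (14) and (15), this is $\lesssim X(\mu,\nu)+\int(\mu_1+\mu_2)\,dx$.

For the converse, (25) gives the lower bound $X(\mu,\nu)$. Letting $q_*\to0$ in (25) gives the lower bound $\int\mu_1\,dx$. Finally, take $\ell=1$ and let $\omega\to\infty$. By (11),
$$|(u^2+v^2)'|\le2\omega^{-1}V(u^2+v^2),$$
so $(u^2+v^2)/N\to\frac12$ uniformly. This gives the lower bound $\int\mu_2\,dx$.

The statement for general slices follows from the approximation in Section 3, applied to each harmonic. ∎
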